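\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}
\def\R{{\mathbb R}}
\def\Z{{\mathbb Z}}
\def\E{{\mathbb E}}
\def\PP{{\mathbb P}}
\def\cL{{\mathcal L}}
\def\cH{{\mathcal H}}
\def\cC{{\mathcal C}}
\def\cE{{\mathcal E}}
\def\ve{\varepsilon}
\def\divv{\operatorname{div}}
\def\var{\operatorname{var}}

\title{Long-time loss for advection-diffusion in a perforated domain}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The probability that a diffusion with a steady divergence-free velocity field avoids a Poisson array of obstacles until time $t$ is studied as $t\to\infty$, at fixed intensity, in dimension $d\ge3$. For periodic mean-zero fields it is shown to obey the Donsker--Varadhan law for the effective diffusivity. For Gaussian fields the answer is decided by the order $|\xi|^\beta$, $-d<\beta\le2$, of the spectral density at the origin. If $\beta<0$, then the Donsker--Varadhan law holds with exactly the constant for molecular diffusion, whatever the strength and the mean of the flow. If $\beta\ge0$ and the mean is non-zero, then the exponent $d/(d+2)$ is replaced by $(d+\beta)/(d+\beta+2)$, provided $d+\beta\le6$. If $\beta\ge0$ and the mean is zero, then the effective diffusivity controls the loss at low intensity and the molecular diffusivity controls it at high intensity. Almost-sure asymptotics are obtained for the rate of loss in a large ball.
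\end{abstract}

\noindent{\bf AMS subject classification (MSC2020)} 60K37, 60F10, 60G60, 35B27, 76F25

\section{Introduction}
We study the absorption, by a random array of obstacles, of a substance which diffuses in a steady incompressible flow. Haynes, Hoang, Norris and Zygalakis \cite{HHNZ} proposed this as a model for the condensation of water vapour on ice crystals in turbulent air, and asked how far the loss at long times depends on the advection. They treated periodic flows, in a limit where the intensity $\rho$ of the obstacles tends to $0$ and time is of order $1/\rho$, and they found exponential decay. Here the intensity is fixed, time tends to infinity, and the flow may be a Gaussian model of turbulence.

Fix $d\ge3$, $\rho\in(0,\infty)$, and a compact set $K\subseteq\R^d$ of positive volume. Write $B_r$ for the open ball of radius $r$ about $0$, and choose $r_K$ with $K\subseteq B_{r_K}$. Let $\Pi$ be a Poisson process of intensity $\rho$ and set $D=\R^d\setminus(K+\Pi)$. Let $X$ be the diffusion with generator
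$$
\cL=\tfrac12\Delta+v(x)\cdot\nabla
$$
and let $T$ be its exit time from $D$. Two kinds of divergence-free field $v$ will be considered. In the \emph{periodic case}, which is that of \cite{HHNZ}, $v$ is $\Z^d$-periodic and Lipschitz, with mean zero. In the \emph{Gaussian case}, $v=U+w$, where $U\in\R^d$ and $w$ is a centred Gaussian field, independent of $\Pi$, with
$$
\E\big(w_i(x)w_j(y)\big)=\int_{\R^d}e^{i\xi\cdot(x-y)}\Big(\delta_{ij}-\frac{\xi_i\xi_j}{|\xi|^2}\Big)\Phi(\xi)\,d\xi .
$$
The function $\Phi\ge0$ is even, and we suppose that, for some $\beta\in(-d,2]$ and $c>0$,
\begin{equation}\label{SP}
\Phi(\xi)\ge c|\xi|^\beta\ \text{ for }|\xi|\le c,\qquad
\Phi(\xi)\le C_n|\xi|^\beta(1+|\xi|)^{-n}\ \text{ for all $\xi$ and $n$}.
\end{equation}
This places no restriction on the amplitude of the flow or on the shape of a finite inertial range. When $d=3$, the values $\beta=0$ and $\beta=2$ give the Saffman and Batchelor spectra. Negative values of $\beta$ describe long-range correlations.

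Write $\PP_x$ for the law of $X$ starting from $x$, given $v$ and $\Pi$, and write $\PP$ for the law of $(v,\Pi)$. The proportion of a uniform initial concentration which remains at time $t$ is
\begin{equation}\label{SAUS}
\bar u(t)=\E\int_{[0,1]^d}\PP_x(T>t)\,dx=\E\int_{[0,1]^d}\E_x\big(e^{-\rho|S_t|}\big)\,dx,
\end{equation}
where $S_t=\bigcup_{s\le t}(X_s-K)$ is the diffusion sausage. Denote by $\omega_d$ the volume of $B_1$ and by $\lambda_*$ the principal Dirichlet eigenvalue of $-\frac12\Delta$ in $B_1$. For $v=0$, the theorem of Donsker and Varadhan \cite{DV} states that
$$
-\log\bar u(t)\sim\kappa\,t^{d/(d+2)},\qquad \kappa=\min_{r>0}\big(\rho\omega_dr^d+\lambda_*r^{-2}\big).
$$
A survivor stays in a large clearing among the obstacles. See \cite{Sz} for general obstacles and the almost-sure theory, and \cite{DFSX} for recent work on the clearing. For a non-zero constant drift the decay is exponential \cite{EL}. In these cases $\cL$ is self-adjoint in a suitable weighted space, which is no longer so for the fields considered here. For random shear flows there are results on large deviations of the displacement \cite{AC} and predictions for absorption at a plane \cite{Re}. We know of no earlier determination of the decay of $\bar u$ for periodic or Gaussian incompressible flows.

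We shall prove that, as $t\to\infty$,
$$
-\log\bar u(t)\ \begin{cases}
\sim(\det\bar a)^{1/(d+2)}\kappa\,t^{d/(d+2)}&\text{in the periodic case},\\
\sim\kappa\,t^{d/(d+2)}&\text{if $\beta<0$, for every $U$},\\
\asymp t^{(d+\beta)/(d+\beta+2)}&\text{if $\beta\ge0$, $U\ne0$ and $d+\beta\le6$},\\
\asymp t^{d/(d+2)}&\text{if $\beta\ge0$ and $U=0$}.
\end{cases}
$$
Here $\bar a$ is the effective diffusivity, and $\asymp$ means that the ratio stays between positive constants. The four cases are exhaustive in dimensions $3$ and $4$. In the last case we also identify the constant in the limits $\rho\to0$ and $\rho\to\infty$. In the third case, and in the last for fixed $\rho$, we do not show that the ratio converges.

The second case includes flows which are strong enough to make $X$ superdiffusive, such as those of \cite{ABK} with a cut-off at small scales. Nevertheless the advection has no effect on the loss to leading order. The reason is that a fast vortex filling the clearing is far less improbable than the clearing itself, and the rotation averages away the eddies which would carry the particle to the obstacles. In the third case the particle must find a region where the mean flow is cancelled. For $\beta>0$ such regions are rarer than clearings, and they determine the exponent. Thus, in three dimensions, arbitrarily weak fluctuations with a Batchelor spectrum turn the exponential decay in a uniform wind into a stretched exponential with exponent $5/7$. A rare region of small drift is also the mechanism for slowdown in \cite{Sz2}, and exponents of the same form arise for obstacles on a perturbed lattice \cite{Fu}.

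Section \ref{REV} collects known facts on divergence-free drift and on Gaussian measures. In Section \ref{CLE} we estimate the size of clearings and deduce that advection cannot reduce the constant $\kappa$. Section \ref{TRA} constructs traps in a Gaussian flow, including the vortex. In Section \ref{SLO} we find the order of the probability that $X$ resists a mean flow, by estimating the flux through hyperplanes. Section \ref{HOM} shows that homogenization remains valid inside a clearing. These results are combined in Section \ref{MAIN}, where we also obtain the almost-sure rate of loss in a large ball. Other values of the molecular diffusivity are dealt with in Section \ref{DVE}. Constants $C$ depend only on $d$ and the law of $v$, unless other arguments are shown.

\section{Review of divergence-free drift and Gaussian fields}\label{REV}
For a bounded open set $G$, write $P^G_t$ for the semigroup of $X$ killed on leaving $G$. Write $P_t$ for the semigroup without killing. Since $\divv v=0$, the adjoint semigroups are those of the drift $-v$, so all these operators are contractions on $L^1$ and $L^2$. For $f\in L^2(G)$ and $t>0$, we have $P_t^Gf\in H_0^1(G)$ and
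\begin{equation}\label{EN}
\frac d{dt}\|P_t^Gf\|_2^2=-\|\nabla P_t^Gf\|_2^2 .
\end{equation}
By Nash's argument \cite{Na}, the kernels of $P_t^G$ and $P_t$ are at most $Ct^{-d/2}$, where $C$ depends only on $d$. Define
$$
\lambda(v,G)=-\lim_{t\to\infty}t^{-1}\log\|P_t^G1\|_\infty,\qquad \lambda_N=\lambda(v,D\cap B_N).
$$
By the kernel bound, $\lambda(v,G)$ is also the rate of decay of $P_t^G$ on $L^2$. When $G$ is a ball it is the principal Dirichlet eigenvalue of $-\cL$. Submultiplicativity and the kernel bound give
\begin{equation}\label{SUB}
e^{-(t+1)\lambda(v,G)}\le\|P_{t+1}^G1\|_\infty\le C\|P_t^G1\|_1 .
\end{equation}
Hence, by stationarity, for all $N\ge1$ and $t\ge0$,
\begin{equation}\label{LOW}
\E\,e^{-(t+1)\lambda_N}\le CN^d\bar u(t).
\end{equation}
In the other direction, $X$ can leave $B_{t^2}$ from $[0,1]^d$ by time $t$ only if $|v|>t/2$ somewhere in this ball or the driving Brownian motion travels a distance of order $t^2$. So, using (G5) below,
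\begin{equation}\label{UPP}
\bar u(t)\le\E\,\|P_t^{D\cap B_{t^2}}1\|_2+Ce^{-t}.
\end{equation}

In the Gaussian case $w$ is smooth. Its Cameron--Martin space $\cH$ consists of the real divergence-free fields $h(x)=\int e^{i\xi\cdot x}\hat h(\xi)\,d\xi$ such that
$$
\|h\|_\cH^2=\int_{\R^d}|\hat h(\xi)|^2\,\Phi(\xi)^{-1}\,d\xi<\infty .
$$
These fields are bounded, as are all their derivatives. We use the following standard inequalities. See \cite{Ro} for (G4) and \cite{Bo} for the others.
\begin{itemize}
\item[(G1)] If $\PP(w\in A)\ge1/2$ then, outside an event of probability at most $e^{-r^2/2}$, we have $w-h\in A$ for some $h$ with $\|h\|_\cH\le r$.
\item[(G2)] If $|Z(w+h)-Z(w)|\le L\|h\|_\cH$ for all $h$, then $\PP(Z-\E Z\ge r)\le e^{-r^2/2L^2}$.
\item[(G3)] If $A=-A$, then $\PP(w-h\in A)\ge e^{-\|h\|_\cH^2/2}\,\PP(w\in A)$.
\item[(G4)] Closed, convex, symmetric sets are positively correlated under a centred Gaussian measure.
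\item[(G5)] If the spectral density of a centred stationary Gaussian field $g$ is bounded by a given integrable, rapidly decreasing function, then for $R\ge1$
$$
\PP\Big(\sup_{B_R}(|g|+|\nabla g|)>r\Big)\le CR^de^{-r^2/C},
$$
where $C$ depends only on that function.
\end{itemize}
When $\beta\ge0$, the function $|\xi|^{-2}\Phi$ is integrable. There is then a stationary Gaussian field of antisymmetric matrices $k$, with spectral density at most $C|\xi|^{-2}\Phi$, such that $w=\divv k$, meaning $w_j=\sum_i\partial_ik_{ij}$. We call $k$ the stream matrix. Note that $w\cdot\nabla f=\divv(k\nabla f)$.

Suppose that $v$ is periodic, or that $\beta\ge0$ and $U=0$. Then there is a non-random symmetric matrix $\bar a\ge I$ such that, under $\PP_x$, as $\sigma\to\infty$,
\begin{equation}\label{IP}
\big(\sigma^{-1}(X_{\sigma^2s}-x)\big)_{s\ge0}\to\bar X\quad\text{weakly on }C([0,\infty),\R^d),
\end{equation}
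where $\bar X$ is a Brownian motion of diffusivity $\bar a$. In the periodic case the convergence is uniform in $x$ \cite{BLP}. In the Gaussian case it holds in $\PP$-probability \cite{Oe}, \cite{FK}, and is uniform in $x$ in this sense by stationarity.

\section{Estimates for clearings}\label{CLE}
We prove a form of the Donsker--Varadhan upper bound which is stable under smoothing, by a coarse-graining argument of a familiar kind \cite{Sz}. Set $R=(t/\rho)^{1/(d+2)}$, so that $t/R^2=\rho R^d$. Tile $\R^d$ by cubes of side $l=\log t$. Call a cube \emph{vacant} if the concentric cube of side $l-2r_K$ contains no point of $\Pi$, and write $\cC$ for the union of the vacant cubes. Every other cube contains a whole obstacle. So, by Poincar\'e's inequality on each of these cubes,
\begin{equation}\label{POI}
\int_{\R^d\setminus\cC}g^2\,dx\le C(K)(\log t)^{d+2}\|\nabla g\|_2^2,\qquad g\in H_0^1(D).
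\end{equation}
Fix a positive-definite symmetric matrix $a$ and $\ve\in(0,1)$. Set $|z|_a^2=z\cdot az$ and
$$
\kappa_a=(\det a)^{1/(d+2)}\kappa,\qquad
\cE(f)=\frac12\int_{\R^d}|\nabla f|_a^2\,dx+\frac1{\ve R^2}\int_{\R^d\setminus\cC}f^2\,dx .
$$
Let $\Lambda$ be the largest number, not exceeding $\kappa_at^{-2/(d+2)}$, such that $\cE(f)\ge\Lambda\|f\|_2^2$ for all $f\in H_0^1(B_{2t^2})$. Note that $\Lambda\le C(a)R^{-2}$.

\begin{lemma}\label{DVL}
There are numbers $\delta(\ve,a)$, not depending on $\rho$ and tending to $0$ with $\ve$, such that
$$
\limsup_{t\to\infty}t^{-d/(d+2)}\log\E\,e^{-t\Lambda}\le-(1-\delta(\ve,a))\kappa_a .
$$
\end{lemma}
\begin{proof}
Write $e_\ve(r)$ for the bottom of the spectrum of $-\frac12\Delta+\ve^{-1}1_{\{|x|>r\}}$ in $\R^d$, and set
$$
b_\ve=\inf_{r\ge0}\big(\sqrt{\det a}\,\omega_dr^d+e_\ve(r)\big).
$$
The function $e_\ve$ is non-increasing, and $e_\ve(r)\uparrow\lambda_*r^{-2}$ as $\ve\to0$. Hence $b_\ve\uparrow b_0$, where $b_0\rho R^d=\kappa_at^{d/(d+2)}$.

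Choose functions $\chi_j$, supported in cubes $Q_j$ of side $R/\ve$ with bounded overlap, such that $\sum\chi_j^2=1$ and $\sum|\nabla\chi_j|^2\le C\ve^2R^{-2}$. Then
$$
\sum_j\cE(\chi_jf)\le\cE(f)+C(a)\ve^2R^{-2}\|f\|_2^2 .
$$
Define $r_j$ by $\sqrt{\det a}\,\omega_d(r_jR)^d=|\cC\cap Q_j|$. A linear change of variables followed by Schwarz symmetrization shows that $\cE(\chi_jf)\ge R^{-2}e_\ve(r_j)\|\chi_jf\|_2^2$. Therefore
$$
t\Lambda\ge(b_\ve-C(a)\ve^2)\rho R^d-\rho\max_j|\cC\cap Q_j| ,
$$
where the maximum is over the cubes meeting $B_{2t^2}$, whose number is polynomial in $t$. Finally, by independence,
$$
\E\,e^{\rho|\cC\cap Q_j|}\le\Big(1+e^{\rho l^d-\rho(l-2r_K)^d}\Big)^{C(R/\ve l)^d}=e^{o(R^d)} .\qedhere
$$
\end{proof}

\begin{theorem}\label{UNI}
In the periodic case and in all Gaussian cases,
$$
\limsup_{t\to\infty}t^{-d/(d+2)}\log\bar u(t)\le-\kappa .
$$
\end{theorem}
\begin{proof}
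Take $a=I$ and $G=D\cap B_{t^2}$. By (\ref{POI}), for large $t$ we have $2\Lambda\|g\|_2^2\le(1+\ve)\|\nabla g\|_2^2$ on $H_0^1(G)$. So (\ref{EN}) gives $\|P_t^G1\|_2\le Ct^de^{-t\Lambda/(1+\ve)}$. Use (\ref{UPP}), Jensen's inequality and Lemma \ref{DVL}, and let $\ve\to0$.
\end{proof}

\section{Existence of traps in a Gaussian flow}\label{TRA}
In this section $v$ is Gaussian and $R$ is a large parameter. For a smooth divergence-free field $b$, define
\begin{equation}\label{THE}
\Theta_R(b)=\inf_{\mu,F}\left(\int\frac{|F-\frac12\nabla\mu|^2}{2\mu}\,dx\right)^{1/2},
\end{equation}
with $0/0=0$. The infimum is over smooth probability densities $\mu\le1$ and smooth vector fields $F$, both of compact support in $B_R$, such that $\divv F=b\cdot\nabla\mu$. The first inequality below is the easy half of the variational formula of \cite{DV2}.

\begin{lemma}\label{VAR}
We have $\lambda(b,B_R)\le\Theta_R(b)^2$ and
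$$
|\Theta_R(b)-\Theta_R(b')|\le\min\big\{\|b-b'\|_{L^2(B_R)},\ \|b-b'\|_{L^\infty(B_R)}\big\}.
$$
\end{lemma}
\begin{proof}
Write the principal eigenfunction as $e^\psi$. Then $-\lambda(b,B_R)=\frac12\Delta\psi+\frac12|\nabla\psi|^2+b\cdot\nabla\psi$. On integrating against $\mu$ we find
$$
-\lambda(b,B_R)=\int\Big((F-\tfrac12\nabla\mu)\cdot\nabla\psi+\tfrac12\mu|\nabla\psi|^2\Big)dx\ge-\int\frac{|F-\frac12\nabla\mu|^2}{2\mu}\,dx .
$$
If $(\mu,F)$ is admissible for $b$, then $(\mu,F+(b'-b)\mu)$ is admissible for $b'$, which gives the second assertion.
\end{proof}

Write $O_\alpha$ for the rotation through the angle $\alpha$ in the $(x_1,x_2)$-plane. For $0\le A\le R$, consider the rigid rotation
$$
\Omega(x)=(A/R)(-x_2,x_1,0,\dots,0).
$$
We first estimate the cost of replacing the mean flow by $\Omega$ in $B_R$.

\begin{lemma}\label{SHI}
For all large $R$, all $A\in[0,R]$ and all $\theta>0$,
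$$
\PP\big(\Theta_R(v)\le\theta+R^{-2}\big)\ge e^{-C(1+A^2)R^{d+\beta}}\,\PP\big(\Theta_R(\Omega+w)\le\theta\text{ and }\Theta_R(\Omega-w)\le\theta\big).
$$
\end{lemma}
\begin{proof}
By cutting off polynomial stream matrices, choose smooth divergence-free fields $g_0$ and $g_1$ of compact support, equal on $B_1$ to $-U$ and to $(-x_2,x_1,0,\dots,0)$. Set $g=g_0+Ag_1$ and $\hat h(\xi)=R^d\hat g(R\xi)1_{\{|\xi|\le c\}}$. By (\ref{SP}), and since $\beta<d$,
$$
\|h\|_\cH^2\le CR^{d+\beta}\int|\hat g(\xi)|^2|\xi|^{-\beta}\,d\xi\le C(1+A^2)R^{d+\beta}.
$$
Since $\hat g_0$ and $\hat g_1$ decrease rapidly, $|U+h-\Omega|\le R^{-2}$ on $B_R$. Apply (G3) and Lemma \ref{VAR}.
\end{proof}

Given $\ve>0$, fix a radial function $\phi\in C_c^\infty(B_1)$ with $\phi\ge0$, $\|\phi\|_2=1$ and $\frac12\|\nabla\phi\|_2^2<\lambda_*+\ve$. Set
$$
\varphi(x)=\phi(x/R),\qquad\mu_0=R^{-d}\varphi^2 .
$$

\begin{lemma}\label{CALM}
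Suppose that $\beta\ge0$. Then $\PP(\Theta_R(v)\le C/R)\ge e^{-CR^{d+\beta}}$ for all large $R$. If also $U=0$, then for all $\ve>0$ and all large $R$
$$
\PP\big(\Theta_R(v)^2\le(\lambda_*+\ve)R^{-2}\big)\ge e^{-C(\ve)R^d}.
$$
\end{lemma}
\begin{proof}
Take $\mu=\mu_0$ and $F=\pm k\nabla\mu_0$, which is orthogonal to $\nabla\mu_0$, to obtain
$$
\Theta_R(\pm w)^2\le\tfrac12R^{-d}\int(1+4|k|^2)|\nabla\varphi|^2\,dx .
$$
The right side has mean at most $CR^{-2}$, so the first assertion follows from Markov's inequality and Lemma \ref{SHI} with $A=0$. For any $\delta>0$, we have $|k|\le\delta$ on a unit cube with positive probability. By (G4), the same holds on $B_R$ with probability at least $e^{-C(\delta)R^d}$. This gives the second assertion.
\end{proof}

When $\beta<0$ a vortex achieves the same eigenvalue at negligible cost. It is known that a strong drift selects its first integrals in the eigenvalue problem \cite{BHN}, and that sweeping can suppress transport across the stream \cite{MK}. We need a quantitative form of these effects.

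\begin{theorem}\label{VOR}
Suppose that $\beta<0$. Then, for all $U$ and all $\ve>0$, as $R\to\infty$,
$$
\PP\big(\Theta_R(v)^2\le(\lambda_*+\ve)R^{-2}\big)\ge e^{-o(R^d)} .
$$
\end{theorem}
\begin{proof}
Fix $0<\delta<\min\{1,|\beta|/4\}$ and set
$$
s=R^\delta,\qquad A=s^2,\qquad\alpha_0=s/R,\qquad\eta=s^{-1/(d+2)} .
$$
Then $A^2R^{d+\beta}=o(R^d)$. Split $w=w^-+w^+$ into its independent parts with frequencies $|\xi|<\eta$ and $|\xi|\ge\eta$. By Lemmas \ref{VAR} and \ref{SHI}, it will suffice to show that
\begin{equation}\label{V1}
\PP\big(|w^-|\le R^{-2}\text{ on }B_R\big)\ge e^{-o(R^d)}
\end{equation}
and that, with probability tending to $1$, for both signs,
\begin{equation}\label{V2}
\Theta_R(\Omega\pm w^+)^2\le\big(\tfrac12\|\nabla\phi\|_2^2+o(1)\big)R^{-2}.
\end{equation}

Fix an integer $n$ such that $\eta^{n/2}\le R^{-4}$. By (G5), applied to $\eta^{-n}\nabla^nw^-$, we have $|\nabla^nw^-|\le R\eta^n$ on $B_{2R}$ with probability at least $1/2$. The set $\eta^{-1/2}\Z^d\cap B_{2R}$ has at most $C\eta^{d/2}R^d$ points. At each of them, each derivative of $w^-$ of order less than $n$ has bounded variance, so has modulus at most $R^{-n-3}$ with probability at least $R^{-n-4}$. By (G4), all these events occur together with probability at least $\frac12\exp\{-C(n)\eta^{d/2}R^d\log R\}$. In that case Taylor's formula gives $|w^-|\le C(n)R^{-3}$ on $B_R$. This proves (\ref{V1}).

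By symmetry, it is enough to prove (\ref{V2}) for the sign $+$. Choose a smooth function $\chi$ with values in $[0,1]$, equal to $0$ on $[0,1]$ and to $1$ on $[2,\infty)$. Set
$$
m=R^{-d}\int_0^\varphi2z\chi(Rz)\,dz,\qquad g=w^+\cdot\nabla m,\qquad
\mu_1=\frac RA\int_0^{\alpha_0}\Big(1-\frac\alpha{\alpha_0}\Big)g\circ O_\alpha\,d\alpha .
$$
Thus $m$ is radial and $\nabla m=\chi(R\varphi)\nabla\mu_0$. The functions $g$ and $\mu_1$ have integral $0$. Let $k^+$ be the stationary stream matrix of $w^+$, and set
$$
\bar k(x)=\frac1{\alpha_0}\int_0^{\alpha_0}O_\alpha^{-1}k^+(O_\alpha x)O_\alpha\,d\alpha .
$$
We have $\Omega\cdot\nabla(g\circ O_\alpha)=(A/R)\partial_\alpha(g\circ O_\alpha)$ and $g=\divv(k^+\nabla m)$. So, integrating by parts in $\alpha$,
$$
\Omega\cdot\nabla\mu_1=-g+\frac1{\alpha_0}\int_0^{\alpha_0}g\circ O_\alpha\,d\alpha=\divv\big((\bar k-k^+)\nabla m\big).
$$
Since $\Omega\cdot\nabla\mu_0=0$, it follows that $\divv F=(\Omega+w^+)\cdot\nabla\mu$, where
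$$
\mu=\mu_0+\mu_1,\qquad F=F_1+F_2+w^+\mu_1,\qquad F_1=k^+\nabla(\mu_0-m),\qquad F_2=\bar k\nabla m .
$$

We estimate the terms in (\ref{THE}) for this pair. Direct differentiation gives
$$
|\nabla m|+|\nabla^2m|\le C(\phi)R^{-d-1}\varphi\,1_{\{\varphi\ge1/R\}}\le C(\phi)\mu_0 .
$$
By (G5), $|w^+|+|\nabla w^+|\le\log R$ on $B_R$ with probability tending to $1$. Since $R\alpha_0/A=1/s$, we then have
$$
|\mu_1|+|\nabla\mu_1|+|w^+\mu_1|\le C(\phi)s^{-1}(\log R)^2R^{-d-1}\varphi\,1_{\{\varphi\ge1/R\}} .
$$
Hence $\mu=(1+o(1))\mu_0$ uniformly, so the pair is admissible, and
$$
\int\frac{|\nabla\mu_1|^2+|w^+\mu_1|^2}{\mu_0}\,dx=o(R^{-2}).
$$
Next, $|\nabla\phi|^2\le C(\phi)\phi$ because $\phi$ is smooth and non-negative, so $|\nabla\mu_0|^2/\mu_0\le C(\phi)R^{-d-2}\varphi$. The field $F_1$ is supported where $\varphi\le2/R$, and $\E|k^+|^2\le C\eta^{-2}$. Thus
$$
\E\int\frac{|F_1|^2}{\mu_0}\,dx\le C(\phi)\eta^{-2}R^{-3}=o(R^{-2}).
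$$
The spectral density of $k^+$ is at most $C\eta^{\beta-2}(1+|\xi|^2)^{-d}$, and the Fourier transform of $(1+|\xi|^2)^{-d}$ is at most $Ce^{-|x|/2}$. Write $r=(x_1^2+x_2^2)^{1/2}$. Then $|O_\alpha x-O_{\alpha'}x|\ge r|\alpha-\alpha'|/2$ for $\alpha,\alpha'\in[0,\alpha_0]$, so
$$
\E|\bar k(x)|^2\le\frac{C\eta^{\beta-2}}{\alpha_0^2}\int_0^{\alpha_0}\!\!\int_0^{\alpha_0}e^{-r|\alpha-\alpha'|/4}\,d\alpha\,d\alpha'\le\frac{C\eta^{\beta-2}R}{sr}=C\eta^{d+\beta}\frac Rr .
$$
The average of $R/r$ over $B_R$ is bounded and $d+\beta>0$. Hence
$$
\E\int\frac{|F_2|^2}{\mu_0}\,dx\le C(\phi)\eta^{d+\beta}R^{-2}=o(R^{-2}).
$$
The remaining term is $\int|\nabla\mu_0|^2/(8\mu_0)\,dx=\frac12\|\nabla\phi\|_2^2R^{-2}$. So (\ref{V2}) follows from Markov's inequality and the triangle inequality.
\end{proof}

The final lemma locates a trap which is also a clearing. It needs no mixing condition beyond (\ref{SP}).

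\begin{lemma}\label{FIND}
Let $0<4\ve<\min\{d,d+\beta\}$. Suppose that $R=R(N)\to\infty$ and $\theta=\theta(N)$ satisfy, for all large integers $N$,
$$
\PP(\Theta_R(v)\le\theta)\ge N^{-\ve},\qquad\rho\omega_dR^d\le(d-3\ve)\log N .
$$
Then, almost surely, $\lambda_N\le(\theta+R^{-2})^2$ for all large integers $N$.
\end{lemma}
\begin{proof}
Let $z_1,\dots,z_n$ be the points of $4R\Z^d\cap B_{N/2}$, and set
$$
Z=\frac1n\sum_{i=1}^n\Big(1-R^2\big(\Theta_R(v(z_i+\cdot))-\theta\big)^+\Big)^+ .
$$
Then $\E Z\ge N^{-\ve}$. Set $\beta^-=\max\{-\beta,0\}$ and let $h\in\cH$. By (\ref{SP}), the part of $h$ with frequencies $|\xi|\ge1/N$ has squared $L^2$-norm at most $CN^{\beta^-}\|h\|_\cH^2$. The other part has squared supremum at most $CN^{-d-\beta}\|h\|_\cH^2$. So, by Lemma \ref{VAR},
$$
|Z(w+h)-Z(w)|^2\le R^4n^{-1}\|h\|_{L^2(B_N)}^2\le CR^{d+4}N^{\beta^--d}\|h\|_\cH^2 .
$$
By (G2), the probabilities $\PP(Z<N^{-\ve}/2)$ are summable in $N$. When $Z\ge N^{-\ve}/2$, at least $N^{d-\ve}/(CR^d)$ of the balls $z_i+B_R$ satisfy $\lambda(v,z_i+B_R)\le(\theta+R^{-2})^2$. Given $v$, these balls lie in $D$ independently, each with probability at least $\exp\{-\rho\omega_d(R+r_K)^d\}\ge N^{2\ve-d}$. The Borel--Cantelli lemma completes the proof.
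\end{proof}

\section{Slowdown in a mean flow}\label{SLO}
In this section $v$ is Gaussian, with $\beta\ge0$, $d+\beta\le6$ and $U\ne0$. Choose co-ordinates so that $U=(|U|,0,\dots,0)$. We show that there is no cheaper way to resist the mean flow than that of Lemma \ref{CALM}. The main difficulty is to rule out thin, fast jets which return the particle upstream. This is done in the following deterministic lemma.

\begin{lemma}\label{FLUX}
There are constants $\ve>0$ and $C_1<\infty$ with the following property. Let $\ell\ge1/\ve$ and let $b=U+h+\divv k$, where $k$ is smooth, antisymmetric and of compact support, and
\begin{equation}\label{BUD}
\|h\|_\cH^2\le\ve\ell^{d+\beta},\qquad\|k\|_\infty\le\ve\ell .
\end{equation}
Let $\mu$ be a smooth positive probability density and $j$ a smooth vector field, which decay exponentially together with their first derivatives. If $\|\divv(b\mu+j)\|_1\le\ell^{-2}$, then
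$$
\int(b_1\mu+j_1)\,dx\ge\frac{|U|}2-C_1\ell^2I,\qquad\text{where}\quad I=\int\frac{|\nabla\mu|^2+|j|^2}\mu\,dx .
$$
\end{lemma}
\begin{proof}
Set $Y=1+\ell^2I$. Note that $\|\nabla\mu\|_1+\|j\|_1\le2\sqrt I\le Y/\ell$. We divide $\mu$ into a concentrated part $\Gamma(\mu)$ and a diffuse part $f=\mu-\Gamma(\mu)$, where
$$
\Gamma(z)=\frac{z^2}{z+\ell^{-d}} .
$$
Then $0\le\Gamma'\le1$, $0\le z\Gamma''(z)\le1$ and $\Gamma(z)\le\ell^2z^{1+2/d}$. Write $x=(y,x')$ with $x'\in\R^n$ and $n=d-1$. We have
\begin{equation}\label{SPL}
\int(b_1\mu+j_1)\,dx=\int\big(b_1f+(1-\Gamma'(\mu))j_1\big)\,dx+\int_\R J(y)\,dy ,
\end{equation}
where
$$
J(y)=\int_{\R^n}\big(b_1\Gamma(\mu)+\Gamma'(\mu)j_1\big)(y,x')\,dx' .
$$

Consider first the diffuse part. By the Gagliardo--Nirenberg inequality for $\sqrt\mu$, we have $\int\mu^{1+2/d}dx\le CI$, so $\int f\,dx\ge1-C\ell^2I$. Also $f^2\le\ell^{-d}\mu$ and $|\nabla f|^2\le\ell^{-d}|\nabla\mu|^2/\mu$. Since $\Phi\le C|\xi|^\beta$ with $0\le\beta\le2$, we get
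$$
\Big|\int h_1f\,dx\Big|\le C\|h\|_\cH\|f\|_2^{1-\beta/2}\|\nabla f\|_2^{\beta/2}\le C\sqrt\ve\,(\ell^2I)^{\beta/4}\le C\sqrt\ve\,Y .
$$
The term in $k$, after integration by parts, and the term in $j$ are at most $C\ve Y$ in modulus. So the first integral on the right in (\ref{SPL}) is at least $|U|-C\ell^2I-C\sqrt\ve\,Y$.

We now bound $J$ from below in two ways. Since $\divv b=0$,
$$
\divv\big(b\Gamma(\mu)+\Gamma'(\mu)j\big)=\Gamma'(\mu)\divv(b\mu+j)+\Gamma''(\mu)\nabla\mu\cdot j .
$$
Integrate this over a half-space to obtain
\begin{equation}\label{J1}
|J(y)|\le\ell^{-2}+I=\ell^{-2}Y .
\end{equation}
On the other hand, the contribution of $U$ to $J$ is positive, and $(\divv k)_1=\sum_{i\ge2}\partial_ik_{i1}$ can be integrated by parts within the hyperplane. Hence
\begin{equation}\label{J2}
J(y)\ge-|H(y)|-e(y),\qquad H(y)=\int_{\R^n}h_1\Gamma(\mu)\,dx',
\end{equation}
for a function $e\ge0$ with $\int e\,dy\le C\ve Y$.

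To estimate $H$, set $W(\xi')=|\xi'|^\beta(1+|\xi'|)^{-2d}$. The relation $\xi\cdot\hat h=0$ implies that $|\hat h_1|\le|\hat h||\xi'|/|\xi|$, and $\Phi(\xi)|\xi'|^2/|\xi|^2\le CW(\xi')$ because $\beta\le2$. Denote the Fourier transform in $x'$ by a tilde. By Plancherel's theorem in $y$,
$$
\int_\R\zeta(y)\,dy\le C\|h\|_\cH^2,\qquad\text{where}\quad\zeta(y)=\int_{\R^n}\frac{|\tilde h_1(y,\xi')|^2}{W(\xi')}\,d\xi' .
$$
Set $\gamma=\max\{0,(d+\beta-4)/2\}$. Then $2\gamma<n$, and $\gamma\le1$ because $d+\beta\le6$. Define $r\in[1,2)$ by $1/r=1-\gamma/n$. We claim that, for smooth decaying functions $g$ on $\R^n$,
\begin{equation}\label{SOB}
\int_{\R^n}W|\tilde g|^2\,d\xi'\le C\|\nabla g\|_r^2 .
\end{equation}
If $d=3$ and $\beta=0$, this follows from Sobolev's inequality $\|g\|_2\le C\|\nabla g\|_1$ in the plane. In all other cases $2\gamma<d+\beta-3$, which says that $W|\xi'|^{-2}\in L^{n/(n-2\gamma)}$, and (\ref{SOB}) follows from the inequalities of H\"older and Hausdorff--Young.

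Set $\psi=\sqrt{\mu(y,\cdot)}$, $m(y)=\|\psi\|_2^2$ and $i(y)=\|\nabla\psi\|_2^2$, with norms and gradients taken in $\R^n$. Then $\int m\,dy=1$ and $\int i\,dy\le I$. For $g=\Gamma(\mu(y,\cdot))$, the inequalities of H\"older and Gagliardo--Nirenberg give
$$
\|\nabla g\|_r\le2\|\nabla\psi\|_2\|\psi\|_{2n/(n-2\gamma)}\le C\|\nabla\psi\|_2^{1+\gamma}\|\psi\|_2^{1-\gamma}.
$$
So, by Cauchy--Schwarz and (\ref{SOB}), $H^2\le C\zeta\,i^{1+\gamma}m^{1-\gamma}$. Use $\min\{A,B\}\le A^{1/3}B^{2/3}$ and H\"older's inequality once more to obtain
\begin{align*}
\int_\R\min\{\ell^{-2}Y,|H|\}\,dy&\le C\big(\ell^{-2}Y\|h\|_\cH^2I^{1+\gamma}\big)^{1/3}\\
&\le C\big(\ve\,\ell^{d+\beta-4-2\gamma}\,Y^{2+\gamma}\big)^{1/3}\le C\ve^{1/3}Y .
\end{align*}
With (\ref{J1}) and (\ref{J2}), this shows that $\int J\,dy\ge-C\ve^{1/3}Y$. Thus (\ref{SPL}) is at least $|U|-C\ell^2I-C\ve^{1/3}Y$, and it remains to choose $\ve$ small.
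\end{proof}

We apply the lemma to the occupation density of a tilted process. The entropy identities in the next proof are familiar from the theory of Schr\"odinger bridges \cite{Fo}.

\begin{theorem}\label{SLOW}
As $t\to\infty$,
$$
-\log\E\int_{[0,1]^d}\PP_x\big(X_t^1\le|U|t/4\big)\,dx\asymp t^{(d+\beta)/(d+\beta+2)} .
$$
\end{theorem}
\begin{proof}
Set $\ell=t^{1/(d+\beta+2)}$, so that $t/\ell^2=\ell^{d+\beta}$. By (\ref{SUB}) and stationarity,
$$
\E\,e^{-(t+1)\lambda(v,B_\ell)}\le C\ell^d\,\E\,\PP_0(|X_t|\le2\ell).
$$
So Lemmas \ref{VAR} and \ref{CALM} show that the probability in the statement is at least $e^{-C\ell^{d+\beta}}$.

We turn to the upper bound. Take $\ve$ from Lemma \ref{FLUX}. By (G5), with probability at least $1/2$ the stream matrix of $w$ is bounded by $\ve\ell$ on $B_{2t^2}$, and it may be cut off outside $B_{t^2}$ while keeping this bound. So, by (G1), outside an event of probability $e^{-\ve\ell^{d+\beta}/2}$, the field $v$ agrees on $B_{t^2}$ with a field $b$ satisfying (\ref{BUD}). As in (\ref{UPP}), we may neglect paths which leave $B_{t^2}$. It will therefore suffice to prove that, for the diffusion with drift $b$,
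\begin{equation}\label{GOAL}
\int_{[0,1]^d}\PP_x\big(X_t^1\le|U|t/4,\ |X_t|\le t^2\big)\,dx\le Ct^{2d}e^{-\theta|U|t/4},\qquad\theta=\frac1{8C_1\ell^2}.
\end{equation}

Let $P_s$ be the semigroup for the drift $b$. Set $f(x)=\exp\{-(1+|x|^2/t^4)^{1/2}\}$ and define, for $0\le s\le t$,
$$
p_s=P_s^*(e^{\theta x_1}f),\qquad q_s=P_{t-s}(e^{-\theta x_1}f),\qquad Z=\int p_sq_s\,dx,\qquad\mu_s=\frac{p_sq_s}Z .
$$
The number $Z$ does not depend on $s$. The ratios $p_s/p_0$ and $q_s/q_t$ solve parabolic equations whose coefficients are bounded with all their derivatives, starting from the constant $1$. So they are bounded above and below on $[0,t]\times\R^d$ and have bounded derivatives. In particular $\mu_s$ and its derivatives decay exponentially, which justifies the integrations by parts below. We have
$$
\partial_s\mu_s+\divv(b\mu_s+j_s)=0,\qquad j_s=\tfrac12\mu_s\nabla\log(q_s/p_s),
$$
and
$$
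\frac d{ds}\int\mu_s\log\frac{q_s}{p_s}\,dx=\frac12\int\mu_s\big(|\nabla\log p_s|^2+|\nabla\log q_s|^2\big)\,dx\ge\frac14\int\frac{|\nabla\mu_s|^2+|j_s|^2}{\mu_s}\,dx .
$$
Let $\mu$ and $j$ be the averages of $\mu_s$ and $j_s$ over $[0,t]$. Define $I$ as in Lemma \ref{FLUX} and set
$$
V=\frac1t\int x_1(\mu_t-\mu_0)\,dx=\int(b_1\mu+j_1)\,dx .
$$
Now $q_t/p_t=e^{-2\theta x_1}f^2/(Z\mu_t)$ and $p_0/q_0=e^{2\theta x_1}f^2/(Z\mu_0)$. So, by convexity of $I$ and then Jensen's inequality,
$$
\frac{tI}4\le\int\mu_t\log\frac{q_t}{p_t}\,dx+\int\mu_0\log\frac{p_0}{q_0}\,dx\le-2\theta tV+2\log\frac{\|f\|_2^2}Z .
$$
Since $\|\divv(b\mu+j)\|_1\le2/t\le\ell^{-2}$, Lemma \ref{FLUX} gives $\theta V+I/8\ge\theta|U|/2$. Hence
$$
Z\le\|f\|_2^2\,e^{-\theta|U|t/2}\le Ct^{2d}e^{-\theta|U|t/2}.
$$
The left side of (\ref{GOAL}) is at most $Ce^{\theta|U|t/4}Z$, so (\ref{GOAL}) follows.
\end{proof}

\section{Homogenization inside a clearing}\label{HOM}
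In this section either $v$ is periodic, or $\beta\ge0$ and $U=0$. Write $E_r=\bar a^{1/2}B_r$. The principal eigenvalue of $-\frac12\divv\bar a\nabla$ in this ellipsoid is $\lambda_*r^{-2}$. The only fact we use from homogenization theory is (\ref{IP}).

\begin{lemma}\label{EIG}
For all $\ve>0$, we have $\PP\big(\lambda(v,E_R)\le(\lambda_*+\ve)R^{-2}\big)\to1$ as $R\to\infty$.
\end{lemma}
\begin{proof}
Let $A_R$ be the operator $\int_0^1P^{E_R}_{R^2s}\,ds$, transferred to $L^2(E_1)$ by scaling. Let $A$ be the corresponding operator for $\bar X$ killed on leaving $E_1$. The exit time from $E_1$ is almost surely continuous under the law of $\bar X$. So, by (\ref{IP}) and bounded convergence, $\E\|A_Rf-Af\|_2^2\to0$ for bounded continuous $f$, and hence for all $f\in L^2(E_1)$.

By (\ref{EN}) for the drift $-v$, we have $\|\nabla A_R^*f\|_2\le\|f\|_2$. Write $\pi_n$ for the projection on the first $n$ Dirichlet eigenfunctions of $\Delta$ in $E_1$. Then
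$$
\|A_R(1-\pi_n)\|=\|(1-\pi_n)A_R^*\|\to0\quad\text{as }n\to\infty,
$$
uniformly in $R$ and $v$, and the same holds for $A$. Hence $\|A_R-A\|\to0$ in probability. Now $A$ has the isolated eigenvalue $\int_0^1e^{-s\lambda_*}ds$, so $A_R$ has spectrum near this point with probability tending to $1$. But the spectral radius of $A_R$ is at most $\int_0^1e^{-sR^2\lambda(v,E_R)}ds$.
\end{proof}

For the upper bound on $\bar u$, we measure the loss of $L^2$-norm over a long but fixed time by the variance of $g(X)$. Write $\gamma$ for the density of $\bar X_1$ and $d_{BL}$ for the bounded Lipschitz distance between probability densities.

\begin{lemma}\label{LOC}
For all $\ve\in(0,1)$ and $C_0<\infty$, there exist $M<\infty$, $\delta>0$ and an even probability density $\eta$ on $E_M$ with the following property. If $\nu\le C_0$ is a probability density with $d_{BL}(\nu,\gamma)\le\delta$, then for all $g\in H^1(\R^d)$
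$$
\var_\nu(g)\ge(1-\ve)\Big|\int\eta\nabla g\,dz\Big|_{\bar a}^2-\frac\ve{|E_M|}\int_{E_M}|\nabla g|^2\,dz .
$$
\end{lemma}
\begin{proof}
Let $\gamma_M$ be the value of $\gamma$ on $\partial E_M$ and set $\eta_0=(\gamma-\gamma_M)^+$. Choose $M$ so that $\|\eta_0\|_1^2\ge1-\ve$, and set $\eta=\eta_0/\|\eta_0\|_1$. Write
$$
V_\nu(g)=\inf_{m\in\R}\int_{E_M}(g-m)^2\nu\,dz\le\var_\nu(g).
$$
For any unit vector $e$ and any $m$, integration by parts gives
$$
e\cdot\bar a^{1/2}\int\eta_0\nabla g\,dz=\int_{E_M}(g-m)(e\cdot\bar a^{-1/2}z)\gamma\,dz .
$$
So $V_\gamma(g)\ge|\int\eta_0\nabla g\,dz|_{\bar a}^2$ by Cauchy--Schwarz. The functions $g$ of mean zero on $E_M$ with $\|\nabla g\|_{L^2(E_M)}\le1$ form a compact subset of $L^2(E_M)$. On this set $V_\nu\to V_\gamma$ uniformly when $\nu\to\gamma$ weakly with $\nu\le C_0$. The lemma follows.
\end{proof}

For $\sigma>0$, write $\nu_x$ for the density of $\sigma^{-1}(X_{\sigma^2}-x)$ under $\PP_x$. By the kernel bound, $\nu_x\le C_0$ for a constant $C_0$ depending only on $d$. Given $\ve$, take $M$, $\delta$ and $\eta$ from Lemma \ref{LOC}. Call $x$ \emph{good} if $d_{BL}(\nu_x,\gamma)\le\delta$, and \emph{bad} otherwise.

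\begin{lemma}\label{BAD}
For all $\ve\in(0,1)$ there exist $\sigma$ and $c_\ve>0$ such that, for every cube $Q$, the probability that the bad points fill more than a proportion $\ve^2$ of $Q$ is at most $e^{-c_\ve|Q|}$. In the periodic case this probability is $0$.
\end{lemma}
\begin{proof}
Let $Z$ be the average of $d_{BL}(\nu_x,\gamma)$ over $x\in Q$. On the event in question, $Z>\delta\ve^2$. By (\ref{IP}) we can choose $\sigma$ so that $\E Z\le\delta\ve^2/2$ for all $Q$. This settles the periodic case. In the Gaussian case, by Girsanov's theorem and Pinsker's inequality, adding $h$ to the drift changes $\nu_x$ in $L^1$ by at most $(\E_x\int_0^{\sigma^2}|h(X_s)|^2ds)^{1/2}$. Since $P_s$ contracts $L^1$ and $\Phi$ is bounded,
$$
|Z(w+h)-Z(w)|^2\le\sigma^2|Q|^{-1}\|h\|_2^2\le C\sigma^2|Q|^{-1}\|h\|_\cH^2 .
$$
Now apply (G2).
\end{proof}

\begin{theorem}\label{HUB}
For all $\theta>0$ there exists $\rho_0\in(0,\infty]$, with $\rho_0=\infty$ in the periodic case, such that for $\rho<\rho_0$
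$$
\limsup_{t\to\infty}t^{-d/(d+2)}\log\bar u(t)\le-(1-\theta)\kappa_{\bar a} .
$$
\end{theorem}
\begin{proof}
Fix $\ve$, and then $\sigma$ as in Lemma \ref{BAD}. Use the notation of Section \ref{CLE} with $a=\bar a$, and set $G=D\cap B_{t^2}$. Tile $\R^d$ by cubes of side $\ve R$. We work on the event that the bad points fill at most a proportion $\ve^2$ of each cube meeting $B_{2t^2}$.

Let $\eta_\sigma=\sigma^{-d}\eta(\cdot/\sigma)$ and let $\chi$ be the uniform density on $[0,\ve R]^d$. For $g\in H_0^1(G)$, set $F=\nabla g*\eta_\sigma$ and $f=g*\eta_\sigma*\chi$. Apply Lemma \ref{LOC} to $g(x+\sigma\,\cdot)$ and integrate over good $x$. The variance of $g(X_{\sigma^2})$ under $\PP_x$ has integral at most $\|g\|_2^2-\|P_{\sigma^2}g\|_2^2$, and $\|F\|_2\le\|\nabla g\|_2$, so we obtain
$$
\int_{\rm good}|F|_{\bar a}^2\,dx\le\sigma^{-2}\big(\|g\|_2^2-\|P_{\sigma^2}g\|_2^2\big)+C\ve\|\nabla g\|_2^2 .
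$$
By Cauchy--Schwarz, $|(F1_{\rm bad})*\chi|^2\le2^d\ve^2|F|^2*\chi$. Since $\nabla f=F*\chi$, the same bound holds for $\int|\nabla f|_{\bar a}^2\,dx$, with a larger $C$. Moreover, for large $t$, using (\ref{POI}),
$$
\|f-g\|_2^2+\int_{\R^d\setminus\cC}f^2\,dx\le C\ve^2R^2\|\nabla g\|_2^2 .
$$
We have $\Lambda\|f\|_2^2\le\cE(f)$, $\Lambda\le CR^{-2}$ and $\|g\|_2^2\le(1+\ve)\|f\|_2^2+2\ve^{-1}\|f-g\|_2^2$. Together these estimates give
\begin{equation}\label{KEY}
2\Lambda\|g\|_2^2\le(1+\ve)\sigma^{-2}\big(\|g\|_2^2-\|P_{\sigma^2}g\|_2^2\big)+C_2\ve\|\nabla g\|_2^2 ,
\end{equation}
where $C_2\ge1$ depends only on $d$ and $\bar a$.

Take $g=P_s^G1$ and set
$$
e(s)=\|P_s^G1\|_2^2,\qquad Y(s)=(1+\ve)\sigma^{-2}\int_s^{s+\sigma^2}e(r)\,dr+C_2\ve\,e(s).
$$
Since $P_{\sigma^2}g\ge P^G_{s+\sigma^2}1$, it follows from (\ref{EN}) and (\ref{KEY}) that $Y'\le-2\Lambda e$. Since $e$ is decreasing, $\ve e\le Y\le(1+2C_2\ve)e$. Hence
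$$
\|P_t^G1\|_2\le C(\ve)\,t^de^{-t\Lambda/(1+2C_2\ve)} .
$$
By (\ref{UPP}), Lemma \ref{BAD} and Jensen's inequality, for large $t$,
$$
\bar u(t)\le C(\ve)\,t^d\big(\E\,e^{-t\Lambda}\big)^{1/(1+2C_2\ve)}+Ct^{3d}e^{-c_\ve\ve^dR^d}+Ce^{-t}.
$$
By Lemma \ref{DVL}, we can choose $\ve$, independently of $\rho$, so that the first term has the required decay. The second term is absent in the periodic case. In the Gaussian case it is negligible when $\rho$ is small, because $\kappa_{\bar a}t^{d/(d+2)}\le C\rho R^d$.
\end{proof}

\section{The long-time loss in a perforated domain}\label{MAIN}
We come to our two main results. The first concerns the mean concentration $\bar u(t)$. The second concerns $\lambda_N$, which is the exponential rate of loss in $D\cap B_N$ for a single realization of the flow and the obstacles. Recall that $\kappa_{\bar a}=(\det\bar a)^{1/(d+2)}\kappa$.

\begin{theorem}\label{ANN}
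The following statements hold as $t\to\infty$.
\begin{itemize}
\item[\rm(a)] In the periodic case, $t^{-d/(d+2)}\log\bar u(t)\to-\kappa_{\bar a}$.
\item[\rm(b)] If $\beta<0$ then, for all $U$, $t^{-d/(d+2)}\log\bar u(t)\to-\kappa$.
\item[\rm(c)] If $\beta\ge0$, $U\ne0$ and $d+\beta\le6$, then there are constants $c_1,c_2\in(0,\infty)$ such that, for all large $t$,
$$
c_1t^{(d+\beta)/(d+\beta+2)}\le-\log\bar u(t)\le c_2t^{(d+\beta)/(d+\beta+2)} .
$$
The constant $c_1$ does not depend on $\rho$ or $K$. Nor does $c_2$ when $\beta>0$.
\item[\rm(d)] If $\beta\ge0$ and $U=0$, then the lower and upper limits $\kappa_-$ and $\kappa_+$ of $-t^{-d/(d+2)}\log\bar u(t)$ lie in $[\kappa,\kappa_{\bar a}]$. Moreover
$$
\lim_{\rho\to0}\kappa_\pm/\kappa_{\bar a}=1,\qquad\lim_{\rho\to\infty}\kappa_\pm/\kappa=1 .
$$
\end{itemize}
\end{theorem}
\begin{proof}
An open set $G\subseteq B_N$ lies in $D$ with probability $e^{-\rho|G-K|}$, independently of $v$. So, by (\ref{LOW}), for all $\lambda>0$,
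\begin{equation}\label{STR}
CN^d\bar u(t)\ge e^{-\rho|G-K|-(t+1)\lambda}\,\PP(\lambda(v,G)\le\lambda).
\end{equation}

In cases (a) and (d), take $G=E_R$ with $R=rt^{1/(d+2)}$. Lemma \ref{EIG} and optimization over $r$ show that the upper limit of $-t^{-d/(d+2)}\log\bar u(t)$ is at most $\kappa_{\bar a}$. With Theorems \ref{UNI} and \ref{HUB}, this proves (a), and all of (d) except the limit $\rho\to\infty$. For this limit take $G=B_R$ and use the second part of Lemma \ref{CALM} to get
$$
\kappa_+\le\min_{r>0}\big((\rho\omega_d+C(\ve))r^d+(\lambda_*+\ve)r^{-2}\big).
$$
Divide by $\kappa$, let $\rho\to\infty$, and then let $\ve\to0$.

In case (b), the same choice of $G$, with Theorem \ref{VOR} in place of Lemma \ref{CALM}, gives this bound without the term $C(\ve)$. Theorem \ref{UNI} gives the opposite bound.

In case (c), take $G=B_R$ with $R=t^{1/(d+\beta+2)}$. By (\ref{STR}) and Lemma \ref{CALM},
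$$
-\log\bar u(t)\le\rho\omega_d(R+r_K)^d+CR^{d+\beta}.
$$
Conversely, if $X_0\in[0,1]^d$ and $X_t^1>|U|t/4$, then for large $t$ the sausage $S_t$ contains at least $|U|t/(10r_K)$ disjoint translates of $-K$. Such paths make an exponentially small contribution to (\ref{SAUS}). The other paths are controlled by Theorem \ref{SLOW}.
\end{proof}

The threshold $\beta=0$ in (b) cannot be improved when $d\le6$. For $\beta=0$ and $U\ne0$, the constant $c_1$ exceeds $\kappa$ once $\rho$ is small.

\begin{theorem}\label{QUE}
Set $\bar\lambda=\lambda_*(\rho\omega_d/d)^{2/d}$. The following statements hold almost surely as $N\to\infty$.
\begin{itemize}
\item[\rm(a)] In the periodic case, $(\log N)^{2/d}\lambda_N\to(\det\bar a)^{1/d}\bar\lambda$.
\item[\rm(b)] If $\beta<0$ then, for all $U$, $(\log N)^{2/d}\lambda_N\to\bar\lambda$.
\item[\rm(c)] If $\beta\ge0$, $U\ne0$ and $d+\beta\le6$, then $\lambda_N\asymp(\log N)^{-2/(d+\beta)}$, with non-random constants.
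\end{itemize}
\end{theorem}
\begin{proof}
The lower bounds follow from Theorem \ref{ANN} by a standard use of Chebyshev's inequality; compare \cite{Fu2}. Suppose that $\bar u(t)\le\exp\{-bt^{\alpha/(\alpha+2)}\}$ for large $t$. Take $t=(\tau\log N)^{1+2/\alpha}$ in (\ref{LOW}) to obtain
$$
\PP\big(\lambda_N\le\lambda(\log N)^{-2/\alpha}\big)\le C(\lambda)N^{d+\lambda\tau^{1+2/\alpha}-b\tau}.
$$
Apply the Borel--Cantelli lemma along $N=2^n$ and use the monotonicity of $\lambda_N$. This gives, almost surely,
\begin{equation}\label{TAU}
\liminf_{N\to\infty}(\log N)^{2/\alpha}\lambda_N\ge\sup_{\tau>0}\frac{b\tau-d}{\tau^{1+2/\alpha}}>0 .
\end{equation}
In case (c), take $\alpha=d+\beta$. In case (b), take $\alpha=d$ and let $b\uparrow\kappa$. We have
$$
\kappa\tau=\min_{r>0}\big(\rho\omega_dr^d+\tau^{1+2/d}\lambda_*r^{-2}\big),
$$
and we can choose $\tau$ so that the minimum occurs where $\rho\omega_dr^d=d$. For this $\tau$ the ratio in (\ref{TAU}) equals $\bar\lambda$. Case (a) is the same, with $\rho\sqrt{\det\bar a}$ in place of $\rho$.

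For the upper bound in (b), apply Lemma \ref{FIND} and Theorem \ref{VOR} with $\rho\omega_dR^d=(d-3\ve)\log N$, and let $\ve\to0$. For (c), apply Lemmas \ref{FIND} and \ref{CALM} with $R^{d+\beta}$ a small multiple of $\log N$. For (a), choose $R$ so that $\rho|E_R|=(d-\ve)\log N$. The ball $B_N$ contains $N^{d-o(1)}$ integer translates of $E_R$ which lie in $D$ independently, each with probability $N^{\ve-d-o(1)}$. So, almost surely, one of them lies in $D$ for all large $N$. By periodicity and Lemma \ref{EIG}, we then have $\lambda_N\le(\lambda_*+\ve)R^{-2}$. Let $\ve\to0$ to finish the proof.
\end{proof}

\section{The case of diffusivity $\ve^2I$}\label{DVE}
Fix $\ve\in(0,\infty)$ and write $\bar u(\ve,v,t)$ for the mean concentration associated with $\frac12\ve^2\Delta+v\cdot\nabla$. A change of time gives
$$
\bar u(\ve,v,t)=\bar u(1,\ve^{-2}v,\ve^2t),
$$
and our hypotheses are unaffected when $v$ is multiplied by a constant. So all the exponents are unchanged. In the periodic case,
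$$
-\log\bar u(\ve,v,t)\sim\big(\det\bar a(\ve,v)\big)^{1/(d+2)}\kappa\,t^{d/(d+2)},\qquad\bar a(\ve,v)=\ve^2\bar a(\ve^{-2}v),
$$
so any enhancement of the diffusivity at high P\'eclet number is reflected in the loss. For a Gaussian flow with $\beta<0$, we have instead
$$
-\log\bar u(\ve,v,t)\sim\kappa\,(\ve^2t)^{d/(d+2)}
$$
for every $\ve$, just as in a fluid at rest.

\begin{thebibliography}{99}
\bibitem{ABK} S. Armstrong, A. Bou-Rabee and T. Kuusi. Superdiffusion and anomalous regularization in self-similar random incompressible flows. arXiv:2601.22142, 2026.
\bibitem{AC} A. Asselah and F. Castell. Quenched large deviations for diffusions in a random Gaussian shear flow drift. \emph{Stochastic Process. Appl.} 103 (2003), 1--29.
\bibitem{BLP} A. Bensoussan, J.-L. Lions and G. Papanicolaou. \emph{Asymptotic Analysis for Periodic Structures}. North-Holland, 1978.
\bibitem{BHN} H. Berestycki, F. Hamel and N. Nadirashvili. Elliptic eigenvalue problems with large drift and applications to nonlinear propagation phenomena. \emph{Comm. Math. Phys.} 253 (2005), 451--480.
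\bibitem{Bo} V. I. Bogachev. \emph{Gaussian Measures}. American Mathematical Society, 1998.
\bibitem{DFSX} J. Ding, R. Fukushima, R. Sun and C. Xu. Geometry of the random walk range conditioned on survival among Bernoulli obstacles. \emph{Probab. Theory Related Fields} 177 (2020), 91--145.
\bibitem{DV} M. D. Donsker and S. R. S. Varadhan. Asymptotics for the Wiener sausage. \emph{Comm. Pure Appl. Math.} 28 (1975), 525--565.
\bibitem{DV2} M. D. Donsker and S. R. S. Varadhan. On a variational formula for the principal eigenvalue for operators with maximum principle. \emph{Proc. Nat. Acad. Sci. USA} 72 (1975), 780--783.
\bibitem{EL} T. Eisele and R. Lang. Asymptotics for the Wiener sausage with drift. \emph{Probab. Theory Related Fields} 74 (1987), 125--140.
\bibitem{FK} A. Fannjiang and T. Komorowski. A martingale approach to homogenization of unbounded random flows. \emph{Ann. Probab.} 25 (1997), 1872--1894.
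\bibitem{Fo} H. F\"ollmer. Random fields and diffusion processes. In \emph{\'Ecole d'\'Et\'e de Probabilit\'es de Saint-Flour XV--XVII}, Lecture Notes in Math. 1362. Springer, 1988.
\bibitem{Fu} R. Fukushima. Brownian survival and Lifshitz tail in perturbed lattice disorder. \emph{J. Funct. Anal.} 256 (2009), 2867--2893.
\bibitem{Fu2} R. Fukushima. From the Lifshitz tail to the quenched survival asymptotics in the trapping problem. \emph{Electron. Commun. Probab.} 14 (2009), 435--446.
\bibitem{HHNZ} P. H. Haynes, V. H. Hoang, J. R. Norris and K. C. Zygalakis. Homogenization for advection-diffusion in a perforated domain. In \emph{Probability and Mathematical Genetics}. Cambridge University Press, 2010. arXiv:1003.3990.
\bibitem{MK} A. J. Majda and P. R. Kramer. Simplified models for turbulent diffusion: theory, numerical modelling, and physical phenomena. \emph{Phys. Rep.} 314 (1999), 237--574.
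\bibitem{Na} J. Nash. Continuity of solutions of parabolic and elliptic equations. \emph{Amer. J. Math.} 80 (1958), 931--954.
\bibitem{Oe} K. Oelschl\"ager. Homogenization of a diffusion process in a divergence-free random field. \emph{Ann. Probab.} 16 (1988), 1084--1126.
\bibitem{Re} S. Redner. Survival probability in a random velocity field. \emph{Phys. Rev. E} 56 (1997), 4967--4972.
\bibitem{Ro} T. Royen. A simple proof of the Gaussian correlation conjecture extended to some multivariate gamma distributions. \emph{Far East J. Theor. Stat.} 48 (2014), 139--145.
\bibitem{Sz} A.-S. Sznitman. \emph{Brownian Motion, Obstacles and Random Media}. Springer, 1998.
\bibitem{Sz2} A.-S. Sznitman. Slowdown and neutral pockets for a random walk in random environment. \emph{Probab. Theory Related Fields} 115 (1999), 287--323.
\end{thebibliography}

\end{document}
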